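\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\fM}{\mathfrak M}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The circular maximal operator on Heisenberg radial functions]
{A short proof of the $L^p$--$L^q$ estimates for the circular maximal operator on Heisenberg radial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Lee and S. Lee determined, up to two boundary segments, the exponents for
which the local circular maximal operator on the Heisenberg group $\HH^1$ maps
Heisenberg radial $L^p$ functions into $L^q$. We give a short proof of their
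theorem. The degeneracy of the operator was previously treated by decomposing
in both space and frequency. Here it is handled by the Cauchy--Schwarz
inequality and the classical bound for the flux of energy through a null plane.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be the normalized arc length measure on the unit circle, and write
\[
S_\tau g(y)=\int_{\mathbb S^1} g(y-\tau\omega)\,d\sigma(\omega),
\qquad
\mathcal M_{\R^2}g(y)=\sup_{\tau>0}|S_\tau g(y)|,\qquad y\in\R^2 .
\]
Following Stein's work in higher dimensions \cite{St76}, Bourgain \cite{B}
proved that $\mathcal M_{\R^2}$ is bounded on $L^p$ for $p>2$. Mockenhaupt,
Seeger and Sogge \cite{MSS} derived this from local smoothing for the wave
equation. When $\tau$ is confined to $(1,2)$, there are also $L^p$--$L^q$
bounds with $p<q$. Up to the boundary, they hold exactly when $(1/p,1/q)$ lies
in the triangle with vertices $(0,0)$, $(1/2,1/2)$, $(2/5,1/5)$. This is due to
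Schlag \cite{Sch}; see \cite{SS} for a proof by local smoothing and \cite{L}
for endpoint results.

Spherical maximal operators on the Heisenberg groups $\HH^n$ were introduced by
Nevo and Thangavelu \cite{NeT}. For $n\ge2$, the sharp $L^p$ range was found in
\cite{MS,NaT} and the $L^p$ improving range in \cite{RSS}. We are concerned
with $\HH^1=\R^2\times\R$, where the averages and the local maximal operator are
\begin{gather*}
f*_{\HH}d\sigma_t(x,x_3)=\int_{\mathbb S^1}
f(x-t\omega,\,x_3-t\,x\cdot A\omega)\,d\sigma(\omega),
\qquad A\omega=(-\omega_2,\omega_1),\\
M_{\HH^1}f=\sup_{1<t<2}|f*_{\HH}d\sigma_t|.
\end{gather*}
To our knowledge the $L^p$ boundedness of $M_{\HH^1}$ is still open (see
\cite{K}). More is known under a symmetry assumption.

\begin{defn}
A function $f$ on $\HH^1$ is \emph{Heisenberg radial} if $f(x,x_3)$ depends
only on $|x|$ and $x_3$.
\end{defn}

For such functions, Beltran, Guo, Hickman and Seeger \cite{BGHS} proved $L^p$
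bounds for all $p>2$, even with the supremum over all $t>0$. J.~Lee and S.~Lee
\cite{LL} simplified the proof and obtained the following theorem, which is the
subject of this note.

\begin{thm}[\cite{LL}]\label{main}
Let $\mathbf T$ be the closed triangle with vertices $P_0=(0,0)$,
$P_1=(1/2,1/2)$ and $P_2=(3/7,2/7)$. If $(1/p,1/q)$ belongs to
$\{P_0\}\cup\big(\mathbf T\setminus(\overline{P_1P_2}\cup\overline{P_0P_2})\big)$,
then
\begin{equation}\label{max-pq}
\|M_{\HH^1}f\|_q\lesssim\|f\|_p
\end{equation}
for all Heisenberg radial $f$. If $(1/p,1/q)\notin\mathbf T$, then
\eqref{max-pq} fails for this class of functions.
\end{thm}

Our starting point is taken from \cite{LL}: the Heisenberg average at
$(x,x_3)$, with $r=|x|$, is a Euclidean circular mean $u(y,\tau)=S_\tau g(y)$
evaluated at
\begin{equation}\label{chg}
(y_1,y_2,\tau)=\Big(\frac{r^2+t^2}{2},\,x_3,\,rt\Big).
\end{equation}
The difficulty is that this change of variables has Jacobian $r^2-t^2$, so that
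it folds along $r=t$. In \cite{LL} small, moderate and large $r$ are treated
separately. For moderate $r$ the operator is further decomposed according to
the size of $|r-t|$ and the direction of the frequency, which leads to five
families of terms to be estimated.

We use none of these further decompositions. The fold is mapped into the plane
$y_1=\tau$, which is a null plane for the wave equation, and
\begin{equation}\label{dt}
\partial_t=t\,L+(r-t)\,\partial_\tau,\qquad L:=\partial_{y_1}+\partial_\tau .
\end{equation}
The factor $r-t$ cancels the zero of the Jacobian. The remaining derivative $L$
is tangent to the null planes $y_1-\tau=\text{const}$, so the energy identity
controls $Lu$ in $L^2$ on each of them. Accordingly, we bound the $q$-th power
of the maximal function by the integral of $|u|^{q-1}|\partial_tu|$ and apply
the Cauchy--Schwarz inequality. One factor is an energy. The other is a norm of
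$u$ in $L^{2q-2}$, to which Euclidean local smoothing applies. This also
explains the vertex $P_2$: it comes from the Euclidean vertex $(2/5,1/5)$,
since $2\cdot\frac72-2=5$.

The only deep results we quote are Euclidean: Bourgain's theorem and two local
smoothing estimates from \cite{MSS} and \cite{SS}. Both estimates are weaker
than the sharp one of Guth, Wang and Zhang \cite{GWZ} used in \cite{LL}, where
it is already remarked that less would suffice. Passing from space-time bounds
to maximal bounds by the fundamental theorem of calculus is standard; see
\cite{MSS,SS}. The flux bound is classical, and integrating it over parallel
null surfaces to gain on tangential derivatives is the idea behind Alinhac's
ghost weight \cite{A}. What is new here is its use at the fold, together with
the splitting just described.

\medskip
\noindent{\it Optimality of the range.}
The triangle $\mathbf T$ is defined by the inequalities
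\[
{\bf (a)}\ \ 1/q\le 1/p,\qquad
{\bf (b)}\ \ 3/p\le 1+1/q,\qquad
{\bf (c)}\ \ 2/p\le 3/q .
\]
Each is forced by one of the following radial examples, which are essentially
those of \cite{LL}.

{\bf (a)} Let $f$ be the indicator of the ball of radius $R\gg1$ about the
origin. Then $M_{\HH^1}f=1$ on the concentric ball of radius $R/10$, so
\eqref{max-pq} gives $R^{3/q}\lesssim R^{3/p}$.

{\bf (b)} Let $f$ be the indicator of $\{|x|<\eta,\ |x_3|<\eta\}$, with
$\eta\ll1$. For $1<|x|<2$ and $|x_3|<\eta/2$, take $t=|x|$. The integrand
equals $1$ when $\omega$ is within angle $\eta/8$ of $x/|x|$, so
$M_{\HH^1}f\gtrsim\eta$ at these points. Hence
$\eta^{1+1/q}\lesssim\eta^{3/p}$.

{\bf (c)} Let $f$ be the indicator of $\{||x|-3/2|<\eta,\ |x_3|<\eta\}$. Taking
$t=3/2$ shows that $M_{\HH^1}f=1$ when $|x|,|x_3|<\eta/3$. Hence
$\eta^{3/q}\lesssim\eta^{2/p}$.

\section{Proof of Theorem \ref{main}}

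The estimate at $P_0$ is trivial. The other exponents in the theorem are those
with
\begin{equation}\label{range}
p\le q<3p/2,\qquad 3/p-1/q<1 .
\end{equation}
In particular $2<q<\infty$. In this section we deduce \eqref{max-pq} from
Proposition \ref{key}, whose proof is given in Section \ref{sec3}.

\subsection{Heisenberg radial functions}
Write $f(x,x_3)=g(|x|^2/2,x_3)$, with $g(y)=0$ for $y_1<0$. Then
$\|f\|_p^p=2\pi\|g\|_p^p$. Let $r=|x|>0$. We have
$|x-t\omega|^2/2=(r^2+t^2)/2-t\,x\cdot\omega$, and the map
$\omega\mapsto r^{-1}(x\cdot\omega,\,x\cdot A\omega)$ is orthogonal. Therefore
\[
f*_{\HH}d\sigma_t(x,x_3)=S_{rt}\,g\Big(\frac{r^2+t^2}{2},x_3\Big).
\]
On $(0,\infty)\times\R$, define
\[
\fM g(r,x_3)=\sup_{1<t<2}\Big|S_{rt}\,g\Big(\frac{r^2+t^2}{2},x_3\Big)\Big|,
\qquad d\mu=r\,dr\,dx_3 .
\]
By polar coordinates, it suffices to prove
\begin{equation}\label{goal}
\|\fM g\|_{L^q(\mu)}\lesssim\|g\|_{L^p(\R^2)} .
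\end{equation}
We may assume $g\in C_c(\R^2)$. Indeed, monotone convergence then gives
\eqref{goal} for nonnegative lower semicontinuous functions. In general, $|g|$
has a majorant of this kind with norm arbitrarily close to $\|g\|_p$.

\subsection{Decomposition}
Fix a real radial $\chi\in C_c^\infty(\R^2)$ which equals $1$ for $|\xi|\le1$
and vanishes for $|\xi|\ge2$. For $\lambda>0$ set
\[
\widehat{\cP_{\rm low}g}(\xi)=\chi(\xi)\widehat g(\xi),\qquad
\widehat{\cP_\lambda g}(\xi)=\big(\chi(\xi/\lambda)-\chi(2\xi/\lambda)\big)\widehat g(\xi).
\]
For $g\in C_c$, the series $\cP_{\rm low}g+\sum_{j\ge1}\cP_{2^j}g$ converges
uniformly to $g$. Thus
\begin{equation}\label{LP}
\fM g\le\fM\cP_{\rm low}g+\sum_{j\ge1}\fM\cP_{2^j}g .
\end{equation}
The main estimate is the following.

\begin{prop}\label{key}
Suppose that \eqref{range} holds, and define $s$ and $a$ by
\begin{equation}\label{sa}
s=2q-2,\qquad s/a=2q/p-1 .
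\end{equation}
There is $c>0$ such that, for all $\lambda\ge1$ and all real-valued
$g\in L^a\cap L^2$,
\[
\int(\fM\cP_\lambda g)^q\,d\mu\lesssim\lambda^{-c}\,\|g\|_a^{s/2}\,\|g\|_2 .
\]
\end{prop}

Note that \eqref{sa} turns \eqref{range} into
\begin{equation}\label{erange}
a\le s<2a,\qquad 3/a-1/s<1 .
\end{equation}
These conditions describe the Euclidean triangle with the two closed sides
through $(2/5,1/5)$ removed.

\subsection{Proof of \eqref{goal}}
Let $\Phi(y)=(1+|y|)^{-3}$. Since $\cP_{\rm low}$ has a Schwartz kernel, we have
$|\cP_{\rm low}g(y_1+t^2/2,y_2)|\lesssim\Phi*|g|(y)$ for $1<t<2$. Hence
\[
\fM\cP_{\rm low}g(r,x_3)\lesssim\mathcal M_{\R^2}(\Phi*|g|)(r^2/2,x_3).
\]
As $r\,dr=d(r^2/2)$, Bourgain's theorem and Young's inequality give
\[
\|\fM\cP_{\rm low}g\|_{L^q(\mu)}\lesssim\|\Phi*|g|\|_q\lesssim\|g\|_p .
\]

For the high frequencies, apply Proposition \ref{key} to the indicator of a set
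$E$ of finite measure. Since $\frac{s}{2a}+\frac12=\frac qp$, we get
\[
\|\fM\cP_\lambda\mathbf 1_E\|_{L^q(\mu)}\lesssim\lambda^{-c/q}|E|^{1/p}
\]
for every pair satisfying \eqref{range}, with $c=c(p,q)>0$. If $(p,q)$ is such
a pair, so is $(\theta p,\theta q)$ for all $\theta$ close to $1$. Choose one
such $\theta<1$ and one $\theta>1$, and apply the Marcinkiewicz interpolation
theorem for restricted types \cite[Theorem 1.4.19]{G} to the sublinear operator
$\fM\cP_\lambda$. Because $p\le q$, this yields the strong type bound
\[
\|\fM\cP_\lambda g\|_{L^q(\mu)}\lesssim\lambda^{-c'}\|g\|_p,\qquad\lambda\ge1,
\]
for some $c'>0$. Summing in \eqref{LP} proves \eqref{goal}. \qed

\section{Proof of Proposition \ref{key}}\label{sec3}

Throughout this section $u(y,\tau)=S_\tau\cP_\lambda g(y)$, so that
$\widehat u(\xi,\tau)=J_0(\tau|\xi|)\widehat{\cP_\lambda g}(\xi)$. We use the
standard facts \cite[Chapter VIII]{St93} that
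$|J_0(\rho)|+|J_0'(\rho)|\lesssim\rho^{-1/2}$ for $\rho>0$, and that
\begin{equation}\label{bessel}
J_0(\rho)=\sum_\pm e^{\pm i\rho}b_\pm(\rho),\qquad
|b_\pm^{(k)}(\rho)|\lesssim_k\rho^{-1/2-k}\quad\text{for }\rho\gtrsim1 .
\end{equation}

\subsection{Local smoothing estimate}
We quote two estimates for the Euclidean wave propagator.

\begin{thm}[\cite{MSS}, \cite{SS}]\label{ls}
For $\lambda\ge1$ and $\epsilon>0$,
\begin{align*}
\|e^{i\tau\sqrt{-\Delta}}\cP_\lambda g\|_{L^4(\R^2\times[1,2])}
&\lesssim_\epsilon\lambda^{1/8+\epsilon}\|g\|_4,\\
\|e^{i\tau\sqrt{-\Delta}}\cP_\lambda g\|_{L^5(\R^2\times[1,2])}
&\lesssim_\epsilon\lambda^{3/10+\epsilon}\|g\|_{5/2}.
\end{align*}
\end{thm}

Both also follow from the $L^4$ bound $O(\lambda^\epsilon)$ of \cite{GWZ}, the
second by interpolation with the $L^1\to L^\infty$ bound $O(\lambda^{3/2})$.
We need them in the following familiar form.

\begin{lem}\label{lem-ls}
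Suppose that \eqref{erange} holds. For every sufficiently small $\delta>0$ and
all $\lambda,R>0$,
\[
\int_R^{2R}\!\!\int_{\R^2}|u|^s\,dy\,d\tau
\lesssim\lambda^{-1-\delta}R^{\,2-2s/a-\delta}\,\|g\|_a^s .
\]
\end{lem}

\begin{proof}
Since $u(Ry,R\tau)=S_\tau\cP_{\lambda R}[g(R\,\cdot)](y)$, we may assume $R=1$.
For $\lambda\le1$ the claim is clear, because
$\|u(\cdot,\tau)\|_s\le\|\cP_\lambda g\|_s\lesssim\|g\|_a$ by Young's inequality.

Let $\lambda\ge1$. By \eqref{bessel}, for $1\le\tau\le2$ we can write
\[
u(\cdot,\tau)=\sum_\pm K^\pm_{\lambda,\tau}*e^{\pm i\tau\sqrt{-\Delta}}\cP_\lambda g,
\qquad\|K^\pm_{\lambda,\tau}\|_1\lesssim\lambda^{-1/2}.
\]
The two signs are exchanged by complex conjugation. So the estimate
\[
\|u\|_{L^s(\R^2\times[1,2])}\lesssim\lambda^{-1/s+\gamma}\|g\|_a
\]
holds in the following four cases. The first is trivial, the second is
Plancherel's theorem, and the last two are Theorem \ref{ls}.
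\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
(1/a,1/s)&(0,0)&(\frac12,\frac12)&(\frac25,\frac15)&(\frac14,\frac14)\\ \hline
\gamma&0&0&\epsilon&-\frac18+\epsilon
\end{array}
\]
A point satisfying \eqref{erange} is a convex combination of these four in
which $(\frac14,\frac14)$ has positive weight. Taking $\epsilon$ small, the
Riesz--Thorin theorem gives the estimate at that point with some $\gamma<0$.
\end{proof}

\subsection{Energy estimates}
From now on $\lambda\ge1$ and $g\in L^2$ is real-valued. Then $u$ is real and
smooth, and all its derivatives lie in $L^2(dy)$, locally uniformly in $\tau$.
Since $\widehat u(\cdot,\tau)$ is supported in $|\xi|\le2\lambda$, Bernstein's
inequality in the variable $y_1$ gives
\begin{equation}\label{bern}
\sup_{y_1}\int_\R|u(y_1,y_2,\tau)|^m\,dy_2
\lesssim\lambda\int_{\R^2}|u(y,\tau)|^m\,dy,\qquad1\le m<\infty .
\end{equation}

\begin{lem}\label{lem-energy}
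Let $L=\partial_{y_1}+\partial_\tau$. Uniformly in $\tau>0$ and $v\in\R$
respectively,
\begin{align}
\int_{\R^2}\big(u^2+|\nabla_{y,\tau}u|^2\big)(y,\tau)\,dy
&\lesssim\lambda\tau^{-1}\|g\|_2^2,\label{energy}\\
\int_{1/2}^{8}\int_\R\big(u^2+(Lu)^2\big)(\tau+v,y_2,\tau)\,dy_2\,d\tau
&\lesssim\lambda\|g\|_2^2.\label{flux}
\end{align}
\end{lem}

\begin{proof}
The bound \eqref{energy} follows from Plancherel's theorem and the decay of
$J_0$ and $J_0'$. The term $u^2$ in \eqref{flux} is handled by \eqref{bern}
and $\|u(\cdot,\tau)\|_2\lesssim\|g\|_2$.

For the term $(Lu)^2$, note that Bessel's equation for $J_0$ gives the
Euler--Poisson--Darboux equation $u_{\tau\tau}+\tau^{-1}u_\tau=\Delta_yu$.
Hence the energy density $e=u_\tau^2+|\nabla_yu|^2$ satisfies
\[
\partial_\tau e=2\operatorname{div}_y(u_\tau\nabla_yu)-2\tau^{-1}u_\tau^2
\le2\operatorname{div}_y(u_\tau\nabla_yu).
\]
Put $\mathcal E(\tau)=\int_{y_1>\tau+v}e(y,\tau)\,dy$. By the divergence theorem,
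\[
\mathcal E'(\tau)\le-\int_{y_1=\tau+v}(e+2u_\tau u_{y_1})\,dy_2
=-\int_{y_1=\tau+v}\big((Lu)^2+u_{y_2}^2\big)\,dy_2 .
\]
Integrate over $1/2\le\tau\le8$. As $\mathcal E\ge0$, the integral of $(Lu)^2$
is at most $\mathcal E(1/2)$, which is $O(\lambda\|g\|_2^2)$ by \eqref{energy}.
\end{proof}

\subsection{Completion of the proof}
Let $F(r,x_3,t)$ be the value of $u$ at the point \eqref{chg}. By the
fundamental theorem of calculus in $t$,
\[
\int(\fM\cP_\lambda g)^q\,d\mu\lesssim
\int_1^2\!\!\int_\R\int_0^\infty|F|^{q-1}\big(|F|+|\partial_tF|\big)\,r\,dr\,dx_3\,dt .
\]
We change variables by \eqref{chg}. Since $y_1\pm\tau=(r\pm t)^2/2$, this map
is at most two-to-one, and
\[
v:=y_1-\tau=(r-t)^2/2 .
\]
Its Jacobian has modulus $(r+t)|r-t|$. By \eqref{dt} and the inequality
$r/(r+t)\le\min(1,\tau)$, we have for $r\ne t$
\[
\frac{r\,(|F|+|\partial_tF|)}{(r+t)|r-t|}
\lesssim\min(1,\tau)\Big(|u_\tau|+\frac{|u|+|Lu|}{\sqrt v}\Big).
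\]
Where $v\ge1/8$, the last bracket is $O(|u|+|\nabla_{y,\tau}u|)$. Where
$v<1/8$, we have $|r-t|<1/2$ and hence $1/2<\tau<8$. Recalling that $q-1=s/2$,
we conclude that
\[
\int(\fM\cP_\lambda g)^q\,d\mu\lesssim I+II,
\]
where
\begin{align*}
I&=\int_0^\infty\!\!\int_{\R^2}|u|^{s/2}\big(|u|+|\nabla_{y,\tau}u|\big)
\min(1,\tau)\,dy\,d\tau,\\
II&=\int_\Omega|u|^{s/2}\big(|u|+|Lu|\big)\,v^{-1/2}\,dy\,d\tau,
\qquad\Omega=\{0<v<1,\ 1/2<\tau<8\}.
\end{align*}
Since $1\le s/a<2$, we can fix $\delta\in(0,1)$, admissible in
Lemma \ref{lem-ls}, such that
\[
-1<\beta:=1-s/a-\delta/2<0 .
\]

To estimate $I$, apply the Cauchy--Schwarz inequality on each slab
$R\le\tau\le2R$, $R\in2^{\mathbb Z}$. Lemma \ref{lem-ls} and \eqref{energy} give
\[
I\lesssim\sum_{R\in2^{\mathbb Z}}\min(1,R)
\big(\lambda^{-1-\delta}R^{2\beta}\|g\|_a^s\big)^{1/2}
\big(\lambda\|g\|_2^2\big)^{1/2}
\lesssim\lambda^{-\delta/2}\|g\|_a^{s/2}\|g\|_2 .
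\]

To estimate $II$, put $\epsilon=\delta/2$. By the Cauchy--Schwarz inequality,
\[
II^2\le\int_\Omega|u|^s\,v^{-\epsilon}\,dy\,d\tau\ \cdot
\int_\Omega\big(|u|+|Lu|\big)^2\,v^{\epsilon-1}\,dy\,d\tau .
\]
The second factor is $O(\lambda\|g\|_2^2)$, because \eqref{flux} holds for each
$v$ and $v^{\epsilon-1}$ is integrable on $(0,1)$. In the first factor, use
\eqref{bern} where $v<1/\lambda$, and $v^{-\epsilon}\le\lambda^\epsilon$
elsewhere. By Lemma \ref{lem-ls}, this factor is at most a constant times
\[
\Big(\lambda\int_0^{1/\lambda}v^{-\epsilon}\,dv+\lambda^\epsilon\Big)
\int_{1/2}^8\int_{\R^2}|u|^s\,dy\,d\tau
\lesssim\lambda^{\epsilon-1-\delta}\|g\|_a^s .
\]
Thus $II\lesssim\lambda^{-\delta/4}\|g\|_a^{s/2}\|g\|_2$. This proves
Proposition \ref{key} with $c=\delta/4$, and with it Theorem \ref{main}. \qed

\end{document}
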